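\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Acal}{\mathcal{A}}\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Qcal}{\mathcal{Q}}\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\As}{\mathbb{A}}\newcommand{\Bs}{\mathbb{B}}
\newcommand{\Gs}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
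\newcommand{\eps}{\varepsilon}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\sym}{sym}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\SO}{SO}

\title[The thin-film $\Gamma$-limit on $\Acal$-free fields]
{The thin-film $\Gamma$-limit on $\Acal$-free vector fields and its nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the thin-film $\Gamma$-limit of nonconvex integral functionals on $\Acal$-free vector fields, for which Kreisbeck and Rindler obtained upper and lower bounds. The limit is given by a cell formula on a slab, for every Carath\'eodory integrand with standard growth. No extension property is needed, and their antisymmetry assumption is replaced by a weaker rank condition, without which the result is false. We then classify the non-elliptic operators for which the limit is always local: they are those for which relaxation reduces to convexification along a linear space. For gradients this proves the nonlocality conjecture of Bouchitt\'e, Fonseca and Mascarenhas. In fact, the limit is nonlocal for every nondegenerate isotropic single-well elastic energy with standard growth.

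\medskip\noindent\textsc{MSC (2020):} 49J45 (primary); 35E99, 74K35.

\noindent\textsc{Keywords:} dimension reduction, PDE constraints, $\Gamma$-convergence, Cosserat vector, nonlocal functionals.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$, let $\omega\subset\R^{d-1}$ be a bounded Lipschitz domain, and consider a film $\Omega_\eps=\omega\times(0,\eps)$. We study the limit $\eps\downarrow0$ of integral energies whose admissible states $v\colon\Omega_\eps\to\R^m$ solve
\[
 \Acal v:=\sum_{k=1}^dA^{(k)}\partial_kv=0,\qquad A^{(k)}\in\R^{l\times m}.
\]
The model cases are deformation gradients ($\Acal=\curl$) and solenoidal fields ($\Acal=\diverg$).

For gradients the subject goes back to Le~Dret and Raoult~\cite{LR95}. Bouchitt\'e, Fonseca and Mascarenhas added the Cosserat vector to the limit model, first through its average over the thickness~\cite{BFM03} and then as a function of all three variables~\cite{BFM09}. In the latter paper they found a representation of the $\Gamma$-limit and conjectured that it is in general not an integral functional. For solenoidal fields, Kr\"omer~\cite{Kro12} showed that the limit is the integral of the convexified density.

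General constraints were treated by Kreisbeck and Rindler~\cite{KR15}, building on~\cite{FM99,BFL00}. Under four assumptions on $\Acal$ they bounded the lower and upper $\Gamma$-limits by two integral functionals. This gives $\Gamma$-convergence when the bounds agree, and leaves the form and the locality of the limit open otherwise. Kreisbeck and Kr\"omer~\cite{KK16} later obtained nonlocal limits for convex densities with rapidly oscillating heterogeneities, and recorded the question as still open for pure dimension reduction. A nonlocal effect in films with higher-order perturbations was found in~\cite{DFL10}. We are not aware of a later answer.

After stretching the film to $\Omega_1=\omega\times I$ with $I=(0,1)$, the problem concerns
\[
 F_\eps[u]=\begin{cases}\displaystyle\int_{\Omega_1}f(x,u(x))\dd x&\text{if }u\in\Ucal_\eps,\\+\infty&\text{otherwise,}\end{cases}
 \qquad \Ucal_\eps=\{u\in L^p(\Omega_1;\R^m):\Acal_\eps u=0\},
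\]
where $\Acal_\eps=\sum_{k<d}A^{(k)}\partial_k+\eps^{-1}A^{(d)}\partial_d$. Throughout, $1<p<\infty$ and $f\colon\Omega_1\times\R^m\to\R$ is a Carath\'eodory function such that, for some $c,C>0$,
\begin{equation}\label{growth}
 c|v|^p-C\leq f(x,v)\leq C(1+|v|^p).
\end{equation}
We write $n=d-1$, $x=(x',x_d)$ and $\As(\xi)=\sum_k\xi_kA^{(k)}$, and we always impose the constant-rank condition
\begin{equation}\tag{R}\label{R}
 \rank\As(\xi)=r\quad\text{for all }\xi\in\R^d\setminus\{0\}.
\end{equation}
Set $K=\ker A^{(d)}$ and $H=K^\perp$, and split $u=(a,b)\in H\oplus K$. Row operations bring the equation $\Acal_\eps u=0$ into the form
\begin{equation}\label{normal}
 \eps^{-1}\partial_da+\Mcal a+\Ncal b=0,\qquad\Lcal a=0,
\end{equation}
see Lemma~\ref{lem:normal}. Here $\Lcal,\Mcal,\Ncal$ are first-order operators in $x'$, with symbols $L(\eta),M(\eta),N(\eta)$. The tangential operator relevant for the limit is
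\[
 \Bcal=(\Lcal,\Lcal\Mcal,\dots,\Lcal\Mcal^{r-1}),\qquad\text{with symbol $\Bs(\eta)$ and}\quad V(\eta):=\ker\Bs(\eta)\subset H.
\]
Our second assumption is that it has constant rank too:
\begin{equation}\tag{T}\label{T}
 \dim V(\eta)\text{ does not depend on }\eta\in\R^n\setminus\{0\}.
\end{equation}
This follows from the antisymmetry relation required in~\cite{KR15}, namely
\begin{equation}\tag{A}\label{A}
 A^{(j)}(A^{(d)})^\dagger A^{(k)}=-A^{(k)}(A^{(d)})^\dagger A^{(j)},\qquad j,k<d,
\end{equation}
where $\dagger$ denotes the pseudoinverse and $A^{(d)}$ is normalized to have exactly $r$ nonzero rows. It also holds for all operators of constant rank over $\C$ and for all rotation-invariant ones (Proposition~\ref{prop:examples}).

To describe the limit, let $Q=(0,1)^n$ and $\Sigma=\T^n\times I$, where $\T^n=\R^n/\Z^n$. For a field $w$ on $\Sigma$ put $\mean w(t)=\int_Qw(y,t)\dd y$. Our test fields are
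\[
 \Wcal=\{w\in L^p(\Sigma;\R^m):\ \mean w=0,\ \ \Acal_\lambda w=0\text{ in $\Sigma$ for some }\lambda>0\}.
\]
No condition is imposed at $t=0$ and $t=1$. For a profile $z\in X:=H\times L^p(I;K)$ define
\begin{equation}\label{cell}
 \Tcal f(x',z)=\inf_{w\in\Wcal}\int_I\int_Qf\bigl(x',t,z(t)+w(y,t)\bigr)\dd y\dd t.
\end{equation}
We compare this with the $\Acal$-quasiconvex envelope $\Qcal_\Acal f$ and a tangential envelope $\Qcal_0f$:
\begin{align*}
 \Qcal_\Acal f(x,v)&=\inf\Bigl\{\int_{\T^d}f(x,v+w(y))\dd y:\ w\in L^p(\T^d;\R^m),\ \Acal w=0,\ {\textstyle\int} w=0\Bigr\},\\
 \Qcal_0f(x,v)&=\inf\Bigl\{\int_{\T^n}f(x,v+w(y))\dd y:\ w=(a,b)\in L^p(\T^n;\R^m),\ \Bcal a=0,\ {\textstyle\int} w=0\Bigr\}.
\end{align*}
Finally, we introduce two closed subspaces of $L^p(\Omega_1;\R^m)$,
\[
 \Ucal_*=\{u:\dist_{L^p}(u,\Ucal_\eps)\to0\text{ as }\eps\downarrow0\},\qquad
 \Ucal_\Bcal=\{(a,b):\partial_da=0,\ \Bcal a=0\text{ in }\Omega_1\}.
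\]

\begin{theorem}[$\Gamma$-limit]\label{thm:main}
Assume \eqref{R} and \eqref{T}. Then $\Ucal_*\subset\Ucal_\Bcal$, and $F_\eps$ $\Gamma$-converges in the weak topology of $L^p(\Omega_1;\R^m)$ to
\[
 F_0[u]=\begin{cases}\displaystyle\int_\omega\Tcal f\bigl(x',u(x',\cdot)\bigr)\dd x'&\text{if }u\in\Ucal_*,\\+\infty&\text{otherwise.}\end{cases}
\]
That is, for every sequence $\eps_j\downarrow0$:
\begin{itemize}
\item[(i)] If $u_j\in\Ucal_{\eps_j}$ and $u_j\weakly u$, then $u\in\Ucal_*$ and $F_0[u]\leq\liminf_jF_{\eps_j}[u_j]$.
\item[(ii)] For each $u\in\Ucal_*$ there are $u_j\in\Ucal_{\eps_j}$ with $u_j\weakly u$ and $F_{\eps_j}[u_j]\to F_0[u]$.
\end{itemize}
In addition:
\begin{itemize}
\item[(iii)] $\Ucal_*=\Ucal_\Bcal$ if \eqref{A} holds, or $\Acal$ has constant rank over $\C$, or $l=r$, or $\omega$ is convex.
\item[(iv)] $\int_{\Omega_1}\Qcal_0f(x,u)\dd x\leq F_0[u]\leq\int_{\Omega_1}\Qcal_\Acal f(x,u)\dd x$ for all $u\in\Ucal_*$.
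\end{itemize}
\end{theorem}

Under \eqref{A}, the space $\Ucal_\Bcal$ is the kernel of the limit operator $\Acal_0u=(\partial_da,\Lcal a)$ of~\cite{KR15}. The test fields for $\Qcal_0f$ are $\Acal_0$-free, so $\Qcal_0f$ is at least the lower density $\Qcal^\infty_{\Acal_0}f$ used there. Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{KR15}, removes its extension assumption~A3, and identifies the limit for all $f$. For gradients, \eqref{cell} is a variant of the formula in~\cite{BFM09}.

The remaining hypotheses cannot be dropped. Without \eqref{T} the limit need not be an integral over $\omega$ (Example~\ref{ex:T}); in that case we do not determine it in general. For general $\Acal$ and $\omega$, the inclusion $\Ucal_*\subset\Ucal_\Bcal$ can be strict (Example~\ref{ex:domain}).

As in~\cite{KK16}, we call a functional $F$ \emph{local} if there is a function $g$ such that $F[u]=\int_{\Omega_1}g(x,u(x))\dd x$ whenever $F[u]<\infty$. If $K=\{0\}$, that is, if $\Acal$ is elliptic, limit fields do not depend on $x_d$ and $F_0$ is trivially local. Otherwise locality is governed by the wave cone $\Lambda=\bigcup_{\xi\in\R^d\setminus\{0\}}\ker\As(\xi)$, through the condition
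\begin{equation}\tag{L}\label{L}
 \text{$\Lambda$ is a linear space, and $V(\eta)\subset\Lambda$ for all $\eta\in\R^n\setminus\{0\}$.}
\end{equation}

\begin{theorem}[Operators with local limits]\label{thm:operators}
Assume \eqref{R} and $K\neq\{0\}$.
\begin{itemize}
\item[(i)] If \eqref{L} fails, there is a three-point set $S\subset\R^m$ such that, for $f=\dist^p(\cdot,S)$, no sequence $F_{\eps_j}$ with $\eps_j\downarrow0$ has a local $\Gamma$-limit.
\item[(ii)] Suppose that \eqref{L} and \eqref{T} hold, or that $\Lambda=\R^m$. Then for every $f$ the $\Gamma$-limit exists, has domain $\Ucal_*$, and equals $\int_{\Omega_1}\Ccal_\Lambda f(x,u)\dd x$ there. Here $\Ccal_\Lambda f(x,\cdot)$ is the convexification of $f(x,\cdot)$ on each translate of $\Lambda$.
\end{itemize}
\end{theorem}

The second half of \eqref{L} follows from the first under \eqref{A}, for constant rank over $\C$, and whenever $\Lambda$ spans $\R^m$. In each of these classes, \emph{the limit is local for all $f$ if and only if the wave cone is a linear space}. The matrices of rank at most one do not form a linear space, so the conjecture of~\cite{BFM09} follows.

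There is also a criterion for a given integrand $f\colon\R^m\to\R$. We call $v_0$ a \emph{point of strict convexity} of $f$ if $\int f\dd\nu>f(v_0)$ for every probability measure $\nu\neq\delta_{v_0}$ with barycenter $v_0$.

\begin{theorem}[Integrands with local limits]\label{thm:integrands}
Assume \eqref{R} and \eqref{T}, and let $f$ be independent of $x$. If $\Qcal_\Acal f=\Qcal_0f$, then $F_0$ is local. Conversely, if $F_0$ is local, then $\Qcal_\Acal f=\Qcal_0f$ on $v_0+K$ for every point of strict convexity $v_0$.
\end{theorem}

So if every translate of $K$ contains such a point, the limit is local exactly when the two bounds in Theorem~\ref{thm:main}\,(iv) coincide. In Section~\ref{sec:elasticity} we deduce nonlocality for isotropic elastic materials, including $f=\dist^p(\cdot,\SO(3))$ and polyconvex energies.

The main tool is a projection onto $\Acal_\eps$-free fields on the slab $\Sigma$ with bounds independent of $\eps$ (Theorem~\ref{thm:proj}). The projections in~\cite{FM99,KR15} require periodicity in $x_d$, which cannot be produced by a cut-off because $\Acal_\eps$ contains the factor $\eps^{-1}$. We first project tangentially and then remove the remaining error after an odd reflection. The lower bound then follows by a blow-up in $x'$ alone (Section~\ref{sec:lower}), and the upper bound by patching periodic oscillations (Section~\ref{sec:upper}). Locality is treated in Section~\ref{sec:locality}.

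\section{Preliminaries and technical tools}

\subsection{Notation and standard facts}
A dilation in $x'$ only multiplies $\eps$ by a constant, so we may assume $\overline\omega\subset Q$. Adding a constant, we may assume $f\geq0$. We write $\|\cdot\|_q$ for $L^q$-norms and $(y,t)$ for points of $\Sigma$. A sequence $(w_j)$ is $p$-equiintegrable if $(|w_j|^p)$ is equiintegrable. By \eqref{growth}, all diagonal arguments take place in bounded subsets of $L^p$, where the weak topology is metrizable.

We use Mihlin's theorem together with transference~\cite{Gra08}: a smooth $0$-homogeneous function on $\R^k\setminus\{0\}$, extended by $0$, is an $L^q$-multiplier on every rectangular $k$-torus for $1<q<\infty$, with norm bounded independently of the side lengths.

The envelope $\Qcal_\Acal f(x,\cdot)$ is upper semicontinuous and convex in the directions of $\Lambda$ \cite[Proposition~3.4]{FM99}. Moreover, $\Qcal_{\Acal_\eps}f=\Qcal_\Acal f$ for all $\eps>0$ \cite[Section~2]{KR15}.

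\begin{lemma}\label{lem:compare}
Let $D$ have finite measure, and let $h,h_j\colon D\times\R^m\to[0,\infty)$ be Carath\'eodory functions with $h(x,v)\leq C(1+|v|^p)$ and $\int_D\sup_{|v|\leq R}|h_j-h|\dd x\to0$ for every $R$. If $(w_j)$ is $p$-equiintegrable and $v_j-w_j\to0$ in measure, then
\[
 \liminf_{j\to\infty}\int_D\bigl(h_j(x,v_j)-h(x,w_j)\bigr)\dd x\geq0.
\]
If $h_j=h$ and $(v_j)$ is also $p$-equiintegrable, the integrals tend to $0$.
\end{lemma}

\begin{proof}
The integrand tends to $0$ in measure, and its negative part is bounded by the equiintegrable sequence $h(\cdot,w_j)$. Apply Vitali's theorem. The last claim follows by symmetry.
\end{proof}

\subsection{The operator $\Acal$ and its tangential part}
Multiplying $\Acal$ from the left by an invertible matrix, we can arrange that $A^{(d)}(a,b)=(a,0)\in H\times\R^{l-r}$. We write $\xi=(\eta,\tau)$ and often suppress the argument $\eta$. By the Cayley--Hamilton theorem, $V(\eta)=\bigcap_{k\geq0}\ker LM^k$, and $\Bcal a=0$ implies $\Lcal\Mcal^ka=0$ for all $k\geq0$. Note that $V(0)=H$.

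\begin{lemma}\label{lem:normal}
Assume \eqref{R}.
\begin{itemize}
\item[(i)] $\As(\eta,\tau)(a,b)=((\tau+M)a+Nb,La)$, where $L,M,N$ are linear in $\eta$ and $LM^kN=0$ for all $k\geq0$. In particular, $MV+NK\subset V$.
\item[(ii)] $\ker\As(\eta,\tau)\subset V(\eta)\oplus K$, and for $(\eta,\tau)\neq0$,
\begin{equation}\label{onto}
 (\tau+M(\eta))V(\eta)+N(\eta)K=V(\eta).
\end{equation}
\item[(iii)] If $(a,b)$ is $\Acal_\eps$-free in an open set, then $\Bcal a=0$ there.
\end{itemize}
\end{lemma}

\begin{proof}
A priori the second component of the symbol is $La+L_2b$. For large $\tau$ the $r\times r$ block $\tau+M$ is invertible, so by \eqref{R} its Schur complement $L_2-L(\tau+M)^{-1}N$ vanishes. Expanding in powers of $1/\tau$ gives (i).

If $(a,b)$ lies in the kernel, then $La=0$ and $LM^{k+1}a=-\tau LM^ka$, so $a\in V$. Hence the map $V\oplus K\to V$, $(a,b)\mapsto(\tau+M)a+Nb$, has the same kernel as $\As(\eta,\tau)$. For $(\eta,\tau)\neq0$ this kernel has dimension $\dim K$, so the map is onto. For (iii), apply $\Lcal\Mcal^k$ to the first equation in \eqref{normal} and use induction.
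\end{proof}

By \eqref{normal}, each $z\in X$, viewed as a function of $(y,t)$, is $\Acal_\lambda$-free for all $\lambda$. If $w\in L^p$ is $\Acal_\lambda$-free in $\Sigma$, then
\begin{equation}\label{means}
 \mean w\in X\qquad\text{and}\qquad w-\mean w\in\Wcal.
\end{equation}

\subsection{Examples}
Let $\Gs=(N\,|\,MN\,|\cdots|\,M^{r-1}N)$. In the language of linear control theory, $\range\Gs$ and $V$ are the controllable and the unobservable subspace of \eqref{normal}. We say that $\Acal$ has constant rank over $\C$ if \eqref{R} holds for all $\xi\in\C^d\setminus\{0\}$, see~\cite{GS22}.

\begin{proposition}\label{prop:examples}
Given \eqref{R}, each of the following conditions implies \eqref{T}:
\begin{itemize}
\item[(a)] \eqref{A} holds. In this case $\range M\subset\range N=V=\ker L$ for real $\eta\neq0$, and $LM=0$.
\item[(b)] $\Acal$ has constant rank over $\C$. In this case $\Gs$ and $\Bs$ have constant rank, and $\range\Gs=\ker\Bs$, on $\C^n\setminus\{0\}$.
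\item[(c)] $l=r$ or $d=2$.
\item[(d)] For each $R\in\SO(n)$ there is an invertible matrix $T_R$ such that $T_Rv(Rx',x_d)$ is $\Acal$-free whenever $v$ is.
\end{itemize}
In cases (a) and (b), $V(\eta)\subset\operatorname{span}\Lambda$ for real $\eta\neq0$.
\end{proposition}

\begin{proof}
Case (c) is clear, since $V=H$ if $l=r$ and since $V(s\eta)=V(\eta)$ for $s\neq0$.

In case (a), normalize $\Acal$ by recombining only those rows in which $A^{(d)}$ is nonzero. Then $(A^{(d)})^\dagger\As(\eta,0)(a,b)=Ma+Nb$, and \eqref{A} says that $M^2$, $MN$, $LM$ and $LN$ vanish. Thus $V=\ker L$, and $\range M\subset V$. By \eqref{onto}, $V=MV+NK$. Applying $M$ gives $MV=\{0\}$, so $V=NK$.

In case (b), the proof of \eqref{onto} works for complex $(\eta,\tau)\neq0$. So for $\eta\neq0$ the map induced by $M$ on $\ker\Bs/\range\Gs$ has no complex eigenvalue, and this quotient is trivial.

In both cases $\rank\Gs+\rank\Bs=r$ for $\eta\neq0$. Both ranks are lower semicontinuous and even in $\eta$, hence constant. Furthermore, $((\tau+M)^{-1}Nb,-b)\in\Lambda$ for large real $\tau$, and expanding in $1/\tau$ gives $\range\Gs\subset\operatorname{span}\Lambda$.

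For (d), solving \eqref{normal} as an ODE shows that the complexification of $V(\eta)\oplus K$ is the set of values $w(0)$ of the smooth $\Acal$-free fields $\ee^{\ii\eta\cdot x'}w(x_d)$. Its dimension is therefore invariant under rotations of $\eta$.
\end{proof}

For instance, (b) covers $\curl$, $\diverg$, and the static Maxwell operator, which violates \eqref{A}~\cite{KR15}. It also covers $\Acal u=\sym\nabla u$. For this operator all fields in $\Ucal_\eps$ are affine, whereas $\Acal_0u=0$ allows any function $u_d(x')$. So the higher-order rows of $\Bcal$ are needed.

\subsection{Projections on a slab}
From here to the end of this section we assume \eqref{R} and \eqref{T}. Let $P$ be the multiplier on $\T^n$ whose symbol is the orthogonal projection of $H$ onto $V(\eta)$. It is bounded on $L^q$ for $1<q<\infty$, and $Pa=a$ if and only if $\Bcal a=0$. The symbol $\tilde\Bs=(|\eta|^{-k-1}LM^k)_{k<r}$ has constant rank, and $\id-P$ has symbol $\tilde\Bs^\dagger\tilde\Bs$. Therefore
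\begin{equation}\label{tangential}
 \|a-Pa\|_{L^q(\T^n)}\leq C\sum_{k<r}\|\Lcal\Mcal^ka\|_{W^{-k-1,q}(\T^n)}.
\end{equation}
On functions of $(y,t)$ we let $P$ act in $y$.

On $\T^n\times(\R/2\Z)$ define an operator $\Scal_\eps$ from $H$-valued to $\R^m$-valued distributions by
\[
 \widehat{\Scal_\eps e}(\eta,\tau)=(2\pi\ii)^{-1}\As(\eta,\tau/\eps)^\dagger\bigl(\hat e(\eta,\tau),0\bigr),\qquad(\eta,\tau)\in\Z^n\times\tfrac12\Z.
\]
The symbols of $\Scal_\eps\partial_k$ for $k\leq n$ and of $\eps^{-1}\Scal_\eps\partial_t$ are fixed smooth $0$-homogeneous functions of $(\eta,\tau/\eps)$. Rescaling $t$, as in~\cite{KR15}, shows that these operators are bounded on $L^q$ uniformly in $\eps>0$. Taking a primitive in $t$, we obtain
\begin{equation}\label{Ssmall}
 \|\Scal_\eps e\|_q\leq C\eps\|e\|_q\qquad\text{if }\textstyle\int_0^2e(\cdot,t)\dd t=0.
\end{equation}
Moreover, \eqref{onto} gives
\begin{equation}\label{Sinverse}
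 \Acal_\eps\Scal_\eps e=(e,0)\qquad\text{if $Pe=e$ and $\hat e(0)=0$.}
\end{equation}

\begin{theorem}[Projection]\label{thm:proj}
There are linear operators $\Pi_\eps$, $\eps>0$, with the following properties for all $1<q<\infty$ and $u=(a,b)\in L^q(\Sigma;\R^m)$. The constants do not depend on $\eps$.
\begin{itemize}
\item[(i)] $\Pi_\eps u$ is $\Acal_\eps$-free in $\Sigma$, and $\|\Pi_\eps u\|_q\leq C_q\|u\|_q$.
\item[(ii)] If $g:=\eps^{-1}\partial_ta+\Mcal a+\Ncal b\in L^q(\Sigma;H)$, then
\[
 \|u-\Pi_\eps u\|_q\leq C_q\bigl(\eps\|g\|_q+\|a-Pa\|_q\bigr).
\]
In particular, $\Pi_\eps u=u$ if $u$ is $\Acal_\eps$-free in $\Sigma$.
\item[(iii)] If $Pa=a$ and $\partial_ta=0$, then $\Pi_\eps u\to u$ in $L^q$ as $\eps\downarrow0$.
\item[(iv)] If $(u_j)$ is $q$-equiintegrable, so is $(\Pi_{\lambda_j}u_j)$, for any $\lambda_j>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Superscripts $\mathrm{ev}$ and $\mathrm{odd}$ denote the even and the odd $2$-periodic extension in $t$. Set
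\[
 e=\eps^{-1}\partial_t(Pa)^{\mathrm{ev}}+\Mcal(Pa)^{\mathrm{odd}}+\Ncal b^{\mathrm{odd}},\qquad
 \Pi_\eps u=(Pa,b)-(\Scal_\eps e)|_\Sigma.
\]
Then $\hat e(0)=0$, and $Pe=e$ by Lemma~\ref{lem:normal}\,(i). In $\Sigma$ we have $\Acal_\eps(Pa,b)=(e,0)$. So (i) follows from \eqref{Sinverse} and the bounds on $\Scal_\eps$.

In (ii), each Fourier coefficient of $a$ with respect to $y$ lies in $W^{1,q}(I)$. Hence the derivative of its even extension is the odd extension of its derivative. Since $P\Ncal=\Ncal$ and $P\Mcal P=\Mcal P$, this gives
\[
 e=Pg^{\mathrm{odd}}-P\Mcal(a-Pa)^{\mathrm{odd}}.
\]
Apply \eqref{Ssmall} to the first term and the bound on $\Scal_\eps\partial_k$ to the second. If $u$ is $\Acal_\eps$-free, then $g=0$, and $Pa=a$ by Lemma~\ref{lem:normal}\,(iii).

For (iii) we may, by (i), mollify $u$ in $y$. Then $g=\Mcal a+\Ncal b\in L^q$ is independent of $\eps$, and (ii) applies. For (iv), split $u_j$ into a uniformly bounded part and a part that is uniformly small in $L^q$, and use (i) with exponents $q+1$ and $q$.
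\end{proof}

\begin{lemma}[Lateral cut-off]\label{lem:cutoff}
Let $\eps_j\to0$, and let $v_j=(a_j,b_j)$ be $\Acal_{\eps_j}$-free in $Q\times I$ with $v_j\weakly0$ in $L^p$. Then $\|\varphi v_j-\Pi_{\eps_j}(\varphi v_j)\|_p\to0$ for every $\varphi\in C_c^\infty(Q)$.
\end{lemma}

\begin{proof}
For $u=\varphi v_j$, the function $g$ in Theorem~\ref{thm:proj}\,(ii) satisfies $|g|\leq C|\nabla\varphi||v_j|$. It remains to show that $(\id-P)(\varphi a_j)\to0$ in $L^p$. Since $\Lcal\Mcal^ka_j=0$, the Leibniz rule gives
\[
 \Lcal\Mcal^k(\varphi a_j)=\sum_{|\gamma|\leq k}\partial_y^\gamma(\psi_{k\gamma}a_j)
\]
with fixed matrix-valued $\psi_{k\gamma}\in C_c^\infty(Q)$. By \eqref{tangential} it suffices that $\psi a_j\to0$ in $L^p(I;W^{-1,p}(\T^n))$ for $\psi\in C_c^\infty(Q)$. The derivative $\partial_t(\psi a_j)=-\eps_j\psi(\Mcal a_j+\Ncal b_j)$ tends to $0$ in this space. The mean $\int_I\psi a_j\dd t$ tends to $0$ weakly in $L^p(\T^n)$, hence strongly in $W^{-1,p}(\T^n)$. Poincar\'e's inequality in $t$ finishes the proof.
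\end{proof}

\subsection{The cell formula}
\begin{lemma}[Patching oscillations]\label{lem:patch}
Let $E_1,\dots,E_k\subset Q$ be disjoint measurable sets, $w_1,\dots,w_k\in\Wcal$ and $\eps_j\to0$. There is a $p$-equiintegrable sequence of fields $W_j$, $\Acal_{\eps_j}$-free in $\Sigma$, such that $W_j\weakly0$ in $L^p$, $\mean{W_j}\to0$ in $L^p(I)$, and
\[
 \int_{E_i\times I}h(x,u_j+W_j)\dd x\to\int_{E_i\times I}\int_Qh\bigl(x,u(x)+w_i(y,x_d)\bigr)\dd y\dd x
\]
whenever $u_j\to u$ in $L^p(E_i\times I)$ and $h\geq0$ is a Carath\'eodory function satisfying \eqref{growth}.
\end{lemma}

\begin{proof}
Let $w_i$ be $\Acal_{\lambda_i}$-free. The fields $w_{ij}(x)=w_i(\lambda_ix'/\eps_j,x_d)$ are $\Acal_{\eps_j}$-free in $Q\times I$, $p$-equiintegrable, and tend weakly to $0$. The fields $\tilde W_j=\sum_i\one_{E_i}w_{ij}$ have all the required properties except $\Acal_{\eps_j}$-freeness. For $u_j=u$ this follows from the Riemann--Lebesgue lemma for periodic oscillations at fixed $x_d$, and dominated convergence in $x_d$. Lemma~\ref{lem:compare} then covers general $u_j$.

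By equiintegrability, $\sup_j\|(\one_{E_i}-\varphi)w_{ij}\|_p$ can be made arbitrarily small with $\varphi\in C_c^\infty(Q;[0,1])$. Lemma~\ref{lem:cutoff} and Theorem~\ref{thm:proj}\,(i) show that $W_j:=\Pi_{\eps_j}\tilde W_j$ satisfies $\|W_j-\tilde W_j\|_p\to0$.
\end{proof}

For an integrand $h=h(t,v)$ we write $\Tcal h(z)$ for the infimum in \eqref{cell}.

\begin{lemma}\label{lem:cell}
Let $h\colon I\times\R^m\to[0,\infty)$ be a Carath\'eodory function satisfying \eqref{growth}.
\begin{itemize}
\item[(i)] $\Tcal h(z)\geq\int_I\Qcal_0h(t,z(t))\dd t$, with equality if $h$ and $z$ do not depend on $t$.
\item[(ii)] For each $\alpha\in H$, the map $\beta\mapsto\Tcal h((\alpha,\beta))$ is convex and weakly lower semicontinuous on $L^p(I;K)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $w\in\Wcal$, then almost every slice $w(\cdot,t)$ is a test field for $\Qcal_0$, by Lemma~\ref{lem:normal}\,(iii). Conversely, a test field $w$ for $\Qcal_0$, extended constantly in $t$, is the $L^p$-limit of $\Pi_\eps w-\mean{\Pi_\eps w}\in\Wcal$.

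(ii) Let $z_i=(\alpha,\beta_i)$ and $w_i\in\Wcal$ for $i=1,2$. Let $z=\theta_1z_1+\theta_2z_2$ be a convex combination. Partition $Q$ into sets $E_i$ of measure $\theta_i$, take $W_j$ from Lemma~\ref{lem:patch}, and put $u=\one_{E_1}z_1+\one_{E_2}z_2$. The field $u-z$ is $K$-valued and $\mean{u-z}=0$. Hence, by Theorem~\ref{thm:proj}\,(iii),
\[
 u_j:=z+\Pi_{\eps_j}(u-z)-\mean{\Pi_{\eps_j}(u-z)+W_j}\to u\qquad\text{in }L^p.
\]
Since $u_j+W_j-z\in\Wcal$, we get $\Tcal h(z)\leq\sum_i\theta_i\int_\Sigma h(t,z_i+w_i)$. This proves convexity. A convex function that is bounded on bounded sets is continuous, and so weakly lower semicontinuous.
\end{proof}

For gradients, $\Qcal_0h$ is the cross-quasiconvex envelope, and (i) goes back to~\cite{BFM03,BFM09}.

Fix a sequence $(w_i)$ that is $L^p$-dense in $\Wcal$. For $u\in\Ucal_\Bcal$ and almost every $x'$ we have $u(x',\cdot)\in X$ and
\begin{equation}\label{countable}
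 \Tcal f(x',u(x',\cdot))=\inf_{i\in\N}g_i(x'),\qquad g_i(x'):=\int_I\int_Qf\bigl(x',t,u(x',t)+w_i(y,t)\bigr)\dd y\dd t.
\end{equation}
As $g_i\in L^1(\omega)$, the integrand of $F_0$ is measurable and integrable. The same argument applies to $\Qcal_0f(\cdot,u)$.

\section{Proof of the lower bound}\label{sec:lower}

\subsection{Limits of admissible fields}
If $(a,b)\in C([0,1];L^p(\omega;\R^m))$ is $\Acal$-free in $\Omega_1$, then $(a,b)(x',\eps x_d)$ belongs to $\Ucal_\eps$. Therefore
\begin{equation}\label{trace}
 (a,b)(\cdot,0)\in\Ucal_*.
\end{equation}

\begin{proposition}\label{prop:limits}
Assume only \eqref{R}.
\begin{itemize}
\item[(i)] $\Ucal_*$ contains all $K$-valued $L^p$-fields. It also contains $(a,0)$ for every $\Bcal$-free exponential polynomial $a=a(x')$.
\item[(ii)] If $\eps_j\to0$, $u_j\in\Ucal_{\eps_j}$ and $u_j\weakly u$, then $u\in\Ucal_*\cap\Ucal_\Bcal$. In particular, $\Ucal_*\subset\Ucal_\Bcal$.
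\end{itemize}
\end{proposition}

\begin{proof}
(i) The derivatives of an exponential polynomial span a finite-dimensional space, so $\ee^{-t\Mcal}$ is defined on such functions. If $\Bcal a=0$, then $(\ee^{-x_d\Mcal}a,0)$ is $\Acal$-free and \eqref{trace} applies. If $b$ is a $K$-valued polynomial, set
\[
 a_\eps(\cdot,t)=-\eps\int_0^t\ee^{-\eps(t-s)\Mcal}\Ncal b(\cdot,s)\dd s.
\]
Then $(a_\eps,b)\in\Ucal_\eps$ because $\Lcal\Mcal^k\Ncal=0$, and $a_\eps\to0$. Polynomials are dense and $\Ucal_*$ is closed.

(ii) Passing to the limit in \eqref{normal} and Lemma~\ref{lem:normal}\,(iii) gives $u\in\Ucal_\Bcal$. Take $\rho\in C_c^\infty(I)$ with integral $1$. For fixed $j$ and small $\eps$, the field
\[
 x\mapsto\int_Iu_j(x',s)\,\rho(s-x_d\eps/\eps_j)\dd s
\]
lies in $\Ucal_\eps$. Letting $\eps\downarrow0$ shows that $\int_Iu_j(\cdot,s)\rho(s)\dd s\in\Ucal_*$. Closed subspaces are weakly closed, so $\int_Iu(\cdot,s)\rho(s)\dd s\in\Ucal_*$. This field differs from $u$ by a $K$-valued field, and (i) gives $u\in\Ucal_*$.
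\end{proof}

\subsection{Equiintegrability}
The next lemma is a slab version of \cite[Lemma~2.15]{FM99}; for gradients see~\cite{BF02}. In contrast to the decomposition in~\cite{KR15}, it preserves the rescaled constraint exactly.

\begin{lemma}[Decomposition]\label{lem:decomp}
Assume \eqref{R} and \eqref{T}. Let $1<q<p$, let $\lambda_j>0$, and let $(v_j)$ be bounded in $L^p(Q\times I;\R^m)$. Suppose that either
\begin{itemize}
\item[(a)] $v_j$ is $\Acal_{\lambda_j}$-free in $\Sigma$, or
\item[(b)] $v_j$ is $\Acal_{\lambda_j}$-free in $Q\times I$, $v_j\weakly0$ and $\lambda_j\to0$.
\end{itemize}
Then, along a subsequence, there are $p$-equiintegrable fields $w_j$, $\Acal_{\lambda_j}$-free in $\Sigma$, with $\|v_j-w_j\|_q\to0$.
\end{lemma}

\begin{proof}
In both cases $\|v_j-\Pi_{\lambda_j}v_j\|_q\to0$. In case (a) the difference is zero. In case (b) use Lemma~\ref{lem:cutoff}, noting that by H\"older's inequality $\sup_j\|(1-\varphi)v_j\|_q$ can be made arbitrarily small.

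Along a subsequence there are truncations $z_j$ of $v_j$ that are $p$-equiintegrable and satisfy $\|z_j-v_j\|_q\to0$; see the proof of \cite[Lemma~2.15]{FM99}. Take $w_j=\Pi_{\lambda_j}z_j$ and apply Theorem~\ref{thm:proj}\,(i) and (iv).
\end{proof}

\subsection{Liminf-inequality}
\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
We know from Proposition~\ref{prop:limits} that $u\in\Ucal_*$. We use the blow-up method of Fonseca and M\"uller. After passing to a subsequence, the lower limit is a limit, and the measures $\bigl(\int_If(x,u_j)\dd x_d\bigr)\dd x'$ converge weakly$*$ to a measure $\mu$ on $\omega$. It suffices to prove that, for almost every $x_0\in\omega$,
\begin{equation}\label{density}
 \frac{\mathrm d\mu}{\mathrm dx'}(x_0)\geq\Tcal h(z),\qquad\text{where }h=f(x_0,\cdot,\cdot),\quad z=u(x_0,\cdot)\in X.
\end{equation}
We may assume that this derivative exists and is finite. We may also assume that $x_0$ is a $p$-Lebesgue point of $x'\mapsto u(x',\cdot)\in L^p(I;\R^m)$, and a Lebesgue point of $x'\mapsto f(x',\cdot,\cdot)\in L^1(I;C(\overline B_R))$ for every $R\in\N$.

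Choose $\rho_k\downarrow0$ such that $\mu$ does not charge the boundary of $x_0+\rho_kQ$. Put
\[
 v_k(y,t)=u_{j_k}(x_0+\rho_ky,t)-z(t),\qquad h_k(y,t,v)=f(x_0+\rho_ky,t,v),\qquad\lambda_k=\eps_{j_k}/\rho_k.
\]
Then $v_k$ is $\Acal_{\lambda_k}$-free in $Q\times I$. If $j_k$ grows fast enough, then $\lambda_k\to0$, $v_k\to0$ when tested against a countable dense subset of $L^{p/(p-1)}$, and
\[
 \int_{Q\times I}h_k(y,t,z+v_k)\dd y\dd t\to\frac{\mathrm d\mu}{\mathrm dx'}(x_0).
\]
By coercivity $(v_k)$ is bounded, so $v_k\weakly0$ in $L^p$. Take $w_k$ from Lemma~\ref{lem:decomp}\,(b). Then $w_k\weakly0$, so $\mean{w_k}=(\alpha_k,\beta_k)\in X$ satisfies $\alpha_k\to0$ and $\beta_k\weakly0$. Lemma~\ref{lem:compare}, \eqref{means} and Lemma~\ref{lem:cell}\,(ii) give, in this order,
\[
 \frac{\mathrm d\mu}{\mathrm dx'}(x_0)\geq\liminf_{k\to\infty}\int_\Sigma h\bigl(t,z+w_k-(\alpha_k,0)\bigr)\geq\liminf_{k\to\infty}\Tcal h\bigl(z+(0,\beta_k)\bigr)\geq\Tcal h(z).
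\]
This is \eqref{density}.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\subsection{Recovery sequences}
\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii) and (iv)]
Let $u\in\Ucal_*$ and choose $\tilde u_j\in\Ucal_{\eps_j}$ with $\tilde u_j\to u$ in $L^p$. Let $\delta>0$. By \eqref{countable} and dominated convergence there is a measurable partition $E_1,\dots,E_k$ of $\omega$ with
\[
 \sum_{i=1}^k\int_{E_i}g_i\dd x'\leq F_0[u]+\delta.
\]
With $W_j$ from Lemma~\ref{lem:patch}, the fields $\tilde u_j+W_j\in\Ucal_{\eps_j}$ converge weakly to $u$, and their energies converge to the left-hand side. A diagonal argument for $\delta\downarrow0$, together with (i), gives (ii).

The first inequality in (iv) is Lemma~\ref{lem:cell}\,(i). For the second we argue as in \cite[Section~4]{KR15}. By the relaxation theorem \cite[Theorem~1.1]{BFL00}, each $\tilde u_j$ is a weak limit of fields in $\Ucal_{\eps_j}$ whose energies tend to $\int_{\Omega_1}\Qcal_\Acal f(x,\tilde u_j)\dd x$. Upper semicontinuity of $\Qcal_\Acal f(x,\cdot)$, Fatou's lemma and a diagonal argument yield $u_j\weakly u$ with
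\begin{equation}\label{upperQA}
 \limsup_{j\to\infty}F_{\eps_j}[u_j]\leq\int_{\Omega_1}\Qcal_\Acal f(x,u)\dd x.
\end{equation}
Now apply (i). We note that the proof of \eqref{upperQA} does not use \eqref{T}.
\end{proof}

\subsection{The limit constraint}
\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
By Proposition~\ref{prop:limits} we must show that $(a,0)\in\Ucal_*$ for every $a\in L^p(\omega;H)$ with $\Bcal a=0$.

\emph{Case 1: \eqref{A} holds.} By Proposition~\ref{prop:examples}, the symbol $N^\dagger M$ is smooth and $0$-homogeneous, and $NN^\dagger M=M$. Extend $a$ by zero to $\T^n$, and let $b$ be its image under the multiplier $-N^\dagger M$. Then $\Mcal a+\Ncal b=0$, so $(a,b)\in\Ucal_\eps$ for all $\eps$. Since $(0,b)\in\Ucal_*$, the claim follows.

\emph{Case 2: $l=r$, or $\omega$ is convex.} It suffices to approximate $a$ by $\Bcal$-free exponential polynomials. If $l=r$, all polynomials are $\Bcal$-free. If $\omega$ is convex, dilation and mollification let us assume that $a$ is smooth and $\Bcal$-free in a convex neighborhood of $\overline\omega$. By the Ehrenpreis--Malgrange theorem \cite[Section~7.6]{Hor90}, the exponential polynomial solutions of a constant-coefficient system are dense in its smooth solutions on a convex open set.

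\emph{Case 3: constant rank over $\C$.} We combine the Nullstellensatz, as in~\cite{Smi70}, with a patching argument of the kind used for the de~Rham complex in~\cite{CM10}.

\emph{Step 1: An algebraic identity.} Fix $\eta_0\in\C^n\setminus\{0\}$. By Proposition~\ref{prop:examples}, inverting maximal nonsingular submatrices at $\eta_0$ gives rational matrices $\Gs^-,\Bs^-$, regular at $\eta_0$, with $\Gs\Gs^-\Gs=\Gs$ and $\Bs\Bs^-\Bs=\Bs$. Since $\ker\Bs=\range\Gs$,
\[
 \id=\Gs\Gs^-(\id-\Bs^-\Bs)+\Bs^-\Bs.
\]
Consider the ideal of polynomials $\vartheta$ such that $\vartheta\id=\Gs C+D\Bs$ for some polynomial matrices $C,D$. Clearing denominators shows that it has no common zero other than the origin. So it contains all monomials of some degree $s\geq r$. Taking real and homogeneous parts, we find operators $\Ccal_{k\gamma}$ of order $s-k-1$ such that
\begin{equation}\label{null}
 \partial^\gamma a=\sum_{k<r}\Mcal^k\Ncal\Ccal_{k\gamma}a\qquad\text{whenever $|\gamma|=s$ and $\Bcal a=0$.}
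\end{equation}

\emph{Step 2: Reduction to $a\in W^{s,p}(\omega)$.} Cover $\overline\omega$ by finitely many open sets $O_i\subset Q$ for which there are compact truncated cones $\Gamma_i$, with vertex $0$ and nonempty interior, such that $(\omega\cap O_i)-\Gamma_i\subset\omega$. Let $\varphi_i\in C_c^\infty(O_i)$ sum to $1$ on $\omega$. Sobolev's integral representation gives
\[
 \delta_0=\sigma_i+\sum_{|\gamma|=s}\partial^\gamma\Phi_{i\gamma}
\]
with kernels supported in $\Gamma_i$, where $\sigma_i$ is smooth and convolution with $\Phi_{i\gamma}$ maps $L^p(\R^n)$ to $W^{s,p}(\R^n)$; see~\cite{Smi70} or the proof of Calder\'on's extension theorem in~\cite{AF03}.

Suppose $a\in W^{j,p}(\omega)$ is $\Bcal$-free, and extend it to an element of $W^{j,p}(\R^n)$. By \eqref{null},
\[
 a=\sigma_i*a+\sum_{k<r}\Mcal^k\Ncal\psi_{ik}\quad\text{in }\omega\cap O_i,\qquad
 \psi_{ik}:=\sum_{|\gamma|=s}\Ccal_{k\gamma}(\Phi_{i\gamma}*a)\in W^{j+k+1,p}(\R^n).
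\]
Set $\tilde a=\sum_{i,k}\Mcal^k\Ncal(\varphi_i\psi_{ik})$. This field is $\Bcal$-free on $\T^n$, so $(\tilde a,0)\in\Ucal_*$ by Theorem~\ref{thm:proj}\,(iii). The remainder $a-\tilde a$ is $\Bcal$-free in $\omega$, and it lies in $W^{j+1,p}(\omega)$ by the Leibniz rule. After $s$ such steps we may assume $a\in W^{s,p}(\omega)$.

\emph{Step 3: Extension in $x_d$.} By \eqref{null} we can write
\[
 (-\Mcal)^sa=\sum_{i=0}^{s-1}(-\Mcal)^{s-1-i}\Ncal b_i\qquad\text{with }b_i\in W^{s-i,p}(\omega;K).
\]
Define $a_0=a$ and $a_{i+1}=-\Mcal a_i-\Ncal b_i$. Then $a_i\in W^{s-i,p}(\omega)$, $\Lcal a_i=0$ and $a_s=0$. Hence $\sum_{i<s}(a_i,b_i)x_d^i/i!$ is $\Acal$-free in $\Omega_1$. By \eqref{trace}, $(a,b_0)\in\Ucal_*$, and so $(a,0)\in\Ucal_*$.
\end{proof}

\begin{example}[$\Ucal_*\neq\Ucal_\Bcal$]\label{ex:domain}
We use a domain modeled on Barrett's~\cite{Bar84}. Let $p<2$, $d=5$ and
\[
 \omega=\{(\zeta_1,\zeta_2)\in\C^2:\ 1<|\zeta_1|<8,\ |\zeta_2|<3,\ |\zeta_2-\ee^{\ii|\zeta_1|}|>1\}.
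\]
For $u=(a_0,a_1)$ with values in $\C^2$, let $\Acal u=0$ mean that $a_0,a_1$ are holomorphic in $\zeta$, that $\partial_5a_0=0$, and that $\partial_5a_1=\partial_{\zeta_2}a_0$. This operator is elliptic and $V(\eta)=\{0\}$ for $\eta\neq0$, so \eqref{R} and \eqref{T} hold. Clearly $(1/\zeta_2,0)\in\Ucal_\Bcal$.

If $u\in\Ucal_\eps$, then $\partial_{\zeta_2}a_0\in L^p(\omega)$. The average $g$ of $a_0$ over rotations of $\zeta_1$ is holomorphic, hence locally independent of $\zeta_1$. Any two slices of $\omega$ with fixed $\zeta_1$ have a connected intersection containing $\{2<|\zeta_2|<3\}$. So $g$ is a single holomorphic function on $\{0<|\zeta_2|<3\}$. Each such $\zeta_2$ lies in all slices with $\operatorname{Re}(\zeta_2\ee^{-\ii|\zeta_1|})\leq0$, so $g'$ is integrable on the disc. Thus $g'$ has at most a simple pole. Being a derivative, it has no residue, and $g$ is holomorphic at $0$. The resulting condition $\oint_{|\zeta_2|=5/2}g\dd\zeta_2=0$ is preserved under $L^p$-limits. Therefore $(1/\zeta_2,0)\notin\Ucal_*$.
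\end{example}

\section{Locality and nonlocality of the $\Gamma$-limit}\label{sec:locality}

Let $v_1-v_0\in K$. For measurable $J\subset I$, let $z_J\in X$ equal $v_1$ on $J$ and $v_0$ elsewhere. Any $\Gamma$-limit $F$ of a sequence $F_{\eps_j}$ is finite on $X$. If $F$ is local, then
\begin{equation}\label{swap}
 F[z_J]+F[z_{I\setminus J}]=F[v_0]+F[v_1].
\end{equation}
This is the only consequence of locality that we use.

\subsection{Classification of operators}
The following lemma shows that a seemingly weaker condition already implies \eqref{L}.

\begin{lemma}\label{lem:linear}
Assume \eqref{R}. If $V(\eta)\oplus K\subset\Lambda$ for all $\eta\in\R^n\setminus\{0\}$, then $\Lambda$ is a linear space.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $d\geq2$ at once. If $K$ or $H$ is trivial, then $\Lambda=K$. So suppose neither is. By the hypothesis and Lemma~\ref{lem:normal}\,(ii),
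\[
 \Lambda=\Lambda'+K,\qquad\text{where }\Lambda':=\bigcup_{\eta\neq0}V(\eta).
\]
Choose $b\in K$ such that the linear map $\eta\mapsto N(\eta)b$ has maximal rank. Let $Z\subset\R^n$ be its kernel and $U\subset\Lambda'$ its range. We claim that
\begin{equation}\label{UZ}
 N(\zeta)K\subset U\subset V(\zeta)\qquad\text{for all }\zeta\in Z.
\end{equation}
If $N(\zeta)b'\notin U$ for some $b'\in K$, then $\eta\mapsto N(\eta)(b+sb')$ would have larger rank for small $s\neq0$. This proves the first inclusion. For the second, $N(\eta)b=s^{-1}N(\zeta+s\eta)b$ is annihilated by $\Bs(\zeta+s\eta)$, and we let $s\to0$.

Let $\pi$ be the orthogonal projection of $H$ onto $H\cap U^\perp$. Define a new symbol, acting on $H$, by
\[
 \As_1(\zeta,\tau)a=\bigl(\pi(\tau+M(\zeta))a,\ L(\zeta)a\bigr),\qquad(\zeta,\tau)\in Z\times\R.
\]
If $a$ is in its kernel, then $La=0$ and $Ma\in-\tau a+V(\zeta)$, so $a\in V(\zeta)$. For $(\zeta,\tau)\neq0$, \eqref{onto} and \eqref{UZ} give $\pi(\tau+M)V(\zeta)=\pi V(\zeta)$. Hence the kernel has dimension $\dim U$, and $\As_1$ has constant rank. Its wave cone $\Lambda_1$ is contained in $\Lambda'$, since for $\zeta=0$ the kernel is $U$.

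Conversely, let $a\in\Lambda'$. For $s>0$ we have $(sa,b)\in\Lambda$, so there is a unit vector $(\eta_s,\tau_s)$ with
\[
 s(\tau_s+M(\eta_s))a+N(\eta_s)b=0,\qquad L(\eta_s)a=0.
\]
In particular, $\pi(\tau_s+M(\eta_s))a=0$. A limit point $(\zeta,\tau)$ as $s\to0$ satisfies $\zeta\in Z$ and $\As_1(\zeta,\tau)a=0$. Thus $\Lambda_1=\Lambda'$.

If $Z=\{0\}$, then $\Lambda'=U$ and we are done. Otherwise we check the hypothesis of the lemma for $\As_1$, whose associated objects carry the index $1$. We have $K_1=U$, and $M_1$ and $L_1$ are the restrictions of $\pi M$ and $L$ to $H\cap U^\perp$. The space $V(\zeta)$ is $M$-invariant and contains $U$, so $(\pi M)^ka-M^ka\in V(\zeta)$ for all $a\in H$. It follows that $V_1(\zeta)\oplus K_1=V(\zeta)\subset\Lambda_1$ for $\zeta\neq0$. As $\dim H<m$, the cone $\Lambda'=\Lambda_1$ is linear by induction, and so is $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operators}]
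(i) By Lemma~\ref{lem:linear} there are $\eta\neq0$ and $v\in(V(\eta)\oplus K)\setminus\Lambda$. Fix $b_0\in K\setminus\{0\}$ and let $S=\{v,-v,b_0\}$. Let $F\geq0$ be the $\Gamma$-limit of a sequence $F_{\eps_j}$.

\emph{Step 1: $F[b_0]=F[0]=0$.} The first equality is clear. The fields $u_k=\operatorname{sign}(\sin(k\eta\cdot x'))v$ belong to $\Ucal_*$, by Proposition~\ref{prop:limits}\,(i) applied to their partial Fourier sums. They take values in $S$, so $F[u_k]=0$. Since $u_k\weakly0$ and $F$ is weakly lower semicontinuous, $F[0]=0$.

\emph{Step 2: $F[u]>0$ for $u=\one_{\{x_d<1/2\}}b_0$.} Otherwise there are $u_j\in\Ucal_{\eps_j}$ with $u_j\weakly u$, and $S$-valued fields $s_j$ with $\|u_j-s_j\|_p\to0$. As $v\notin K$, there is a linear form $\ell$ with $\ell(v)=0$ and $\ell(b_0)=1$. The characteristic functions $\ell(s_j)$ converge weakly to $\one_{\{x_d<1/2\}}$, and therefore strongly. Consequently
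\[
 u_j-u=\sigma_jv+\rho_j,\qquad\|\rho_j\|_p\to0,
\]
where $\sigma_j=0$ for $x_d<1/2$ and $|\sigma_j|=1$ for $x_d>1/2$. The left-hand side is $\Acal_{\eps_j}$-free. Since $v\notin\Lambda$, the linear map $\xi\mapsto\As(\xi)v$ has a left inverse $D$. So
\[
 (\nabla_{x'}\sigma_j,\eps_j^{-1}\partial_d\sigma_j)=-D\Acal_{\eps_j}\rho_j.
\]
Let $B\subset\Omega_1$ be the product of a cube of side $\eps_j$ with $I$. Rescale $B$ to the unit cube and apply Ne\v cas' inequality $\min_{c\in\R}\|\sigma-c\|_p\leq C\|\nabla\sigma\|_{W^{-1,p}}$. This gives
\[
 2^{-p}|B|\leq\min_{c\in\R}\int_B|\sigma_j-c|^p\dd x\leq C\int_B|\rho_j|^p\dd x
\]
with $C$ independent of $j$ and $B$. Summing over disjoint boxes that fill at least half of $\Omega_1$ contradicts $\|\rho_j\|_p\to0$.

Steps 1 and 2 are incompatible with \eqref{swap}, so $F$ is not local.

(ii) The function $\Qcal_\Acal f\leq f$ is convex along $\Lambda$, so $\Qcal_\Acal f\leq\Ccal_\Lambda f$. Under \eqref{L} the test fields for $\Qcal_0f$ take values in $\Lambda$, and Jensen's inequality gives $\Ccal_\Lambda f\leq\Qcal_0f$. If \eqref{T} holds, Theorem~\ref{thm:main}\,(iv) finishes the proof. If $\Lambda=\R^m$, the upper bound is \eqref{upperQA}, and the lower bound follows from Proposition~\ref{prop:limits}\,(ii) and the weak lower semicontinuity of convex integrals.
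\end{proof}

\begin{example}[Failure of \eqref{T}]\label{ex:T}
Let $d=3$, let $\omega$ be a square with sides parallel to the axes, and set
\[
 \Acal(a,b)=(\partial_3a-\ii\partial_1a,\ \partial_2a),\qquad(a,b)\in\C\times\R.
\]
Then \eqref{R} holds, but $V(\eta)=\C$ if $\eta_2=0$ and $V(\eta)=\{0\}$ otherwise. Take $v=(1,0)$ and $b_0=(0,1)$, and let $f$ and $F$ be as in the proof of Theorem~\ref{thm:operators}\,(i). Then $F[0]=F[b_0]=0$.

Let $u=\one_{\{x_2<c\}}b_0$, where the line $x_2=c$ bisects $\omega$. If $F[u]=0$, a recovery sequence $(a_j,b_j)$ satisfies $|a_j|+b_j\to1$ in $L^p$. But $|a_j|$ does not depend on $x_2$, so neither does the weak limit of $b_j$, which is false. Hence $0<F[u]+F[b_0-u]<\infty$. So $F$ is not of the form $\int_\omega g(x',u(x',\cdot))\dd x'$ on its domain. The mechanism resembles that of~\cite{DFL10}.
\end{example}

\subsection{A criterion for a given integrand}
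The idea is that a layer held at a point of strict convexity cannot oscillate. Two such layers force the material between them to relax as in the bulk.

\begin{proof}[Proof of Theorem~\ref{thm:integrands}]
Theorem~\ref{thm:main}\,(iv) gives the first claim, and also $\Qcal_0f\leq\Qcal_\Acal f$. Suppose now that $F_0$ is local, that $v_0$ is a point of strict convexity, and that $v_1\in v_0+K$. Let $J=(\delta,1-\delta)$ with $0<\delta<1/2$.

\emph{Step 1: Test fields that are small near the faces.} By Lemma~\ref{lem:cell}\,(i), identity \eqref{swap} reads
\[
 \Tcal f(z_J)+\Tcal f(z_{I\setminus J})=\Qcal_0f(v_0)+\Qcal_0f(v_1).
\]
The lower bounds that the same lemma gives for the two terms on the left add up to the right-hand side. So both are attained. Since $\Qcal_0f(v_0)=f(v_0)$, we obtain
\[
 \Tcal f(z_J)=(1-2\delta)\Qcal_0f(v_1)+2\delta f(v_0).
\]
Let $w_j=(a_j,b_j)\in\Wcal$ be a minimizing sequence, where $w_j$ is $\Acal_{\lambda_j}$-free. We may take it to be $p$-equiintegrable. Indeed, apply Lemma~\ref{lem:decomp}\,(a), subtract the slice means, which are $p$-equiintegrable and tend to $0$ in $L^q$, and use Lemma~\ref{lem:compare}.

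Almost every slice has energy at least $\Qcal_0f(z_J(t))$. Therefore
\[
 \int_{Q\times J}f(v_1+w_j)\to(1-2\delta)\Qcal_0f(v_1),\qquad\int_{Q\times(I\setminus J)}f(v_0+w_j)\to2\delta f(v_0).
\]
Any limit $\nu$ of the normalized value distributions of $v_0+w_j$ on $Q\times(I\setminus J)$ has barycenter $v_0$ and satisfies $\int f\dd\nu=f(v_0)$. So $\nu=\delta_{v_0}$, and $w_j\to0$ in $L^p(Q\times(I\setminus J))$. Fix $\chi\in C_c^\infty(I;[0,1])$ with $\chi=1$ on $J$. Then
\begin{equation}\label{faces}
 \|\chi'a_j\|_p\to0,\qquad\int_\Sigma f(v_1+\chi w_j)\to(1-2\delta)\Qcal_0f(v_1)+2\delta f(v_1).
\end{equation}

\emph{Step 2: Stacking.} Choose integers $k_j\to\infty$ with $k_j\|\chi'a_j\|_p\to0$. Given $y_0,\dots,y_{k_j-1}\in\T^n$, define on $\T^d$
\[
 U_j(y,t)=(\chi w_j)(y+y_i,k_jt-i),\qquad e_j(y,t)=(\chi'a_j)(y+y_i,k_jt-i)\qquad\text{for }i\leq k_jt<i+1.
\]
The field $U_j$ has the same value distribution as $\chi w_j$. With $\kappa_j=k_j\lambda_j$ we have
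\[
 \Acal_{\kappa_j}U_j=\lambda_j^{-1}(e_j,0)\quad\text{in }\T^d,\qquad Pe_j=e_j.
\]
Let a bar denote the mean in $t$. If the $y_i$ are independent and uniformly distributed, then $\bar U_j(y)$ is an average of $k_j$ independent, identically distributed variables. They have mean zero because $\mean{w_j}=0$, and their $p$th moments are bounded. The Marcinkiewicz--Zygmund inequality bounds the expectation of $\|\bar U_j\|_p^p$ by $Ck_j^{-\min\{p-1,p/2\}}$. So we can fix the shifts such that $\|\bar U_j\|_p\to0$.

By \eqref{Sinverse}, the field
\[
 W_j=U_j-\bar U_j-\lambda_j^{-1}\Scal_{\kappa_j}(e_j-\bar e_j)
\]
is $\Acal_{\kappa_j}$-free in $\T^d$ and has mean zero. By \eqref{Ssmall},
\[
 \|W_j-U_j\|_p\leq\|\bar U_j\|_p+Ck_j\|\chi'a_j\|_p\to0.
\]
Since $\Qcal_{\Acal_{\kappa_j}}f=\Qcal_\Acal f$, Lemma~\ref{lem:compare} and \eqref{faces} give
\[
 \Qcal_\Acal f(v_1)\leq\lim_{j\to\infty}\int_{\T^d}f(v_1+W_j)=(1-2\delta)\Qcal_0f(v_1)+2\delta f(v_1).
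\]
Let $\delta\downarrow0$.
\end{proof}

\begin{example}[The points of strict convexity are needed]
Let $d=p=2$ and $\Acal=\curl$, acting on $2\times2$ matrices $(a|b)$. With $a^\perp=(-a_2,a_1)$ and $g(a)=|a|^2+3\cos a_1$, set
\[
 f(a|b)=g(a)+|b-a^\perp|^2=\bigl(g(a)+|a|^2+|b|^2\bigr)-2\det(a|b).
\]
This function is polyconvex, so $\Qcal_\Acal f=f$. The function $\tilde f(a|b)=g^{**}(a)+|b-a^\perp|^2$ is a convex minorant, so $F_0[u]\geq\int_{\Omega_1}\tilde f(u)\dd x$. Equality holds on $\Ucal_*$, because the fields $(\varphi(y)|\varphi(y)^\perp)$ with $\int\varphi=0$ lie in the closure of $\Wcal$, by the proof of Lemma~\ref{lem:cell}\,(i). Thus $F_0$ is local, although $\tilde f(0)<3=\Qcal_\Acal f(0)$.

In particular, the assertion in Section~5 of the arXiv version of~\cite{KR15}, that a local limit must have density $\Qcal_\Acal f$, needs an additional hypothesis. The blow-up sequence used there need not be periodic in $x_d$. We have not used that assertion.
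\end{example}

\section{Application: Isotropic elastic films}\label{sec:elasticity}

Let $d=3$ and $\Acal=\curl$, acting on $3\times3$ matrices. Then $a$ consists of the first two columns, $b$ is the third column, and $V(\eta)=\R^3\otimes\eta$ for $\eta\neq0$. If $\omega$ is simply connected, the limit fields are $(\nabla_{x'}\psi\,|\,b)$ with a deformation $\psi\in W^{1,p}(\omega;\R^3)$ and a Cosserat vector $b\in L^p(\Omega_1;\R^3)$, and $F_0$ is the functional of~\cite{BFM09}. Its nonlocality does not require several wells.

\begin{theorem}\label{thm:elastic}
Let $f\colon\R^{3\times3}\to[0,\infty)$ be continuous, satisfy \eqref{growth}, and be frame indifferent, that is, $f(RG)=f(G)$ for $R\in\SO(3)$. Suppose that for some $\kappa>1$ and $c>0$,
\[
 f\geq c\dist^\kappa(\cdot,\SO(3))\qquad\text{and}\qquad f(\id+G)=q(G)^{\kappa/2}+o(|G|^\kappa)\quad\text{as }G\to0,
\]
where $q(G)=\mu_1|\sym G|^2+\mu_2(\tr G)^2$ with $\mu_1>0$ and $\mu_1+3\mu_2>0$. Then $F_0$ is not local.
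\end{theorem}

With $\kappa=2$, the expansion holds for every isotropic, frame indifferent $f\geq c\dist^2(\cdot,\SO(3))$ that vanishes at the identity and is $C^2$ near it. A polyconvex example with $p=6$ is $f(G)=|G|^6-54\det G+27$. With $\kappa=p$ the theorem covers $f=\dist^p(\cdot,\SO(3))$.

\begin{proof}
The zero set $\SO(3)$ of $f$ lies on a sphere, so the identity is a point of strict convexity. Let $E=\diag(0,0,1)\in K$ and $v_s=\id-sE$. By Theorem~\ref{thm:integrands} it suffices to show that $\Qcal_0f(v_s)<\Qcal_\Acal f(v_s)$ for small $s>0$.

\emph{Step 1: Wrinkling.} Let $R_\pm$ be the rotations about the second axis by the angles $\pm\theta$, where $\cos\theta=(1+s/2)^{-1}$. Set
\[
 D=\diag\bigl(1+\tfrac s2,\ 1,\ (1-s)(1+\tfrac s2)\bigr)=\id+\tfrac s2\diag(1,0,-1)+O(s^2).
\]
The matrices $R_\pm D$ have mean $v_s$ and equal second columns. So the field that equals $R_+D-v_s$ for $y_1<1/2$ and $R_-D-v_s$ for $y_1>1/2$ is a test field for $\Qcal_0$. Hence
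\begin{equation}\label{wrinkle}
 \Qcal_0f(v_s)\leq f(D)=s^\kappa(\mu_1/2)^{\kappa/2}+o(s^\kappa).
\end{equation}

\emph{Step 2: The bulk energy.} Choose periodic curl-free fields $G_s$ with mean $-E$ such that
\[
 \int_{\T^3}f(\id+sG_s)\leq\Qcal_\Acal f(v_s)+s^{\kappa+1}\leq Cs^\kappa.
\]
The geometric rigidity estimate says that the $L^\kappa$-distance of a gradient on a cube from a suitable single rotation is bounded by a constant times its $L^\kappa$-distance from $\SO(3)$; see~\cite{FJM02}, and~\cite{CS06} for $\kappa\neq2$. So there are $R_s\in\SO(3)$ with $\|\id+sG_s-R_s\|_\kappa\leq Cs$. Taking means gives $|\id-R_s|\leq Cs$, and $(G_s)$ is bounded in $L^\kappa$.

The means of the truncations $\tilde G_s=\one_{\{|G_s|\leq s^{-1/2}\}}G_s$ therefore tend to $-E$. By the expansion of $f$ and Jensen's inequality for the convex function $q^{\kappa/2}$,
\[
 \liminf_{s\downarrow0}s^{-\kappa}\Qcal_\Acal f(v_s)\geq\liminf_{s\downarrow0}\int_{\T^3}q(\tilde G_s)^{\kappa/2}\geq q(E)^{\kappa/2}=(\mu_1+\mu_2)^{\kappa/2}.
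\]
Since $\mu_1+\mu_2>2\mu_1/3>\mu_1/2$, comparison with \eqref{wrinkle} completes the proof.
\end{proof}

\end{document}
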